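\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{master}{Master Conjecture}
\theoremstyle{definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
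\newcommand{\sV}{\mathrm{sVect}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title{The Failure of Kontsevich's Master Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that no finite-dimensional lattice model in characteristic zero reproduces the arithmetic of the finite fields $\FF_{q^n}$, thereby disproving Kontsevich's Master Conjecture on motives in finite characteristic.
\end{abstract}

\section{Introduction}

\paragraph{Point counts and lattice models}
Let $X$ and $Y$ be schemes of finite type over a finite field $\FF_q$. A scheme of finite type over $X\times Y$ can be used as an integral kernel. For every $n\geq1$, counting points in its fibers produces a matrix indexed by $X(\FF_{q^n})\times Y(\FF_{q^n})$. Kontsevich~\cite{Kon} assembles these kernels into a tensor category~$\cC$, on which point counting defines a sequence of tensor functors
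\[
\phi_n:X\mapsto \CC[X(\FF_{q^n})].
\]
For an endomorphism $M$ in $\cC$, consider the numbers $\tr(\phi_n(M)^m)$. If $n$ is fixed, they are given by a finite sum of $m$th powers. If $m$ is fixed, they are given by a finite signed sum of $n$th powers, because zeta functions are rational~\cite{Dwork}.

Partition functions of two-dimensional lattice models on an $n\times m$ torus behave in the same way. There one starts with a single tensor~$R$ and joins $n$ copies of it in a circle. This gives a transfer matrix
\[
\psi_n(R):V^{\otimes n}\to V^{\otimes n},
\]
and the partition function is the trace of its $m$th power. Such transfer matrices are the morphisms of a second tensor category~$\cA$, again equipped with a sequence of tensor functors~$\psi_n$. Kontsevich's \emph{two-dimensional Weil conjecture} predicts that the numbers attached to $M$ are the partition functions of a (super) lattice model. He formulates similar conjectures for lattices of every dimension.

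\paragraph{The Master Conjecture}
All these predictions would follow from one statement, proposed in~\cite[\S\,3]{Kon} for $q$ a prime.

\begin{master}
There is a tensor functor $\Phi:\cC\to\cA$, compatible with Frobenius, together with isomorphisms of tensor functors $\psi_n\circ\Phi\cong\phi_n$ for all $n\geq1$.
\end{master}

As Kontsevich explains, the image of the affine line would be a `machine' for finite fields: a finite list of tensors from which $\FF_{q^n}$, with its addition and multiplication, is obtained for all $n$ at once. He points out that Dwork's method supplies $p$-adic lattice models of infinite dimension. He also gives a heuristic reason, concerning fiber functors on motives over number fields, to suspect that the conjecture is false. We know of no earlier proof or disproof.

Several known results say that multiplication is not a local operation. Examples are the area-time bound of Brent and Kung for binary multiplication~\cite{BK}, and the theorem of Khoussainov, Nies, Rubin and Stephan that no infinite integral domain is presented by finite automata~\cite{KNRS}. These concern elements encoded by strings of symbols. In a machine, an element of $\FF_{q^n}$ may be any vector of $V^{\otimes n}$, and contributions may cancel. This additional freedom matters: with coefficients in $\overline{\FF}_q$ in place of $\CC$, addition and multiplication can be made local simultaneously (Example~\ref{char-p}). A disproof therefore has to use a property of the coefficient field. The earlier work closest to our argument is that of Chernikov and Starchenko~\cite[\S\,6]{CS}. They observe that incidences of points and lines over large finite fields violate a Ramsey property shared by all semialgebraic relations.

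Our result applies to every tensor functor, with no condition on Frobenius and no comparison with the~$\phi_n$.

\begin{mainthm}
Let $\Phi:\cC\to\cA$ be a tensor functor. For every $X\in\cC$, the dimension of $\psi_n\Phi(X)$ is bounded independently of~$n$.
\end{mainthm}

Since $\phi_n(\Aff^1)$ has dimension $q^n$, the Master Conjecture is false for every~$q$. The theorem allows super vector spaces, direct summands, and any coefficient field of characteristic zero, including the $p$-adic ones. It does not decide the two-dimensional Weil conjecture, which concerns the traces of one endomorphism at a time.

\paragraph{Outline}
The two categories are recalled in Section~\ref{sec:categories}. In Section~\ref{sec:field} we show that $\psi_n\Phi(\Aff^1)\subseteq V^{\otimes n}$ has a basis $(\delta_x)$ indexed by a finite field, on which polynomial maps act by evaluation. We then cut a short arc out of the circle of $n$ tensor factors. The vector $\delta_x$ involves only a certain subspace of the factors on this arc, which we call its support. The equation $\Delta(\delta_x)=\delta_x\otimes\delta_x$ forces this support to have bounded dimension, whatever the length of the arc (Section~\ref{sec:cuts}).

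The main step is to bound the \emph{sum} of the supports over all $x\neq0$. The support of $\delta_{ab+cd}$ lies in a subspace of bounded dimension which depends algebraically on the supports of $\delta_a,\delta_b,\delta_c,\delta_d$. If the sum were large, the Ramsey property would produce four dense subsets of the field on which $ab+cd$ omits a non-zero value. This cannot happen in a large finite field (Section~\ref{sec:boxes}). Hence each arc carries a bounded amount of information, and the size of the field grows subexponentially in~$n$. A trace computation then shows that it is bounded (Section~\ref{sec:master}).

\paragraph{Notation and conventions}
Schemes are of finite type over $\FF_q$, and $\pt=\operatorname{Spec}(\FF_q)$. Except in Example~\ref{char-p}, the coefficient field $K$ is algebraically closed of characteristic zero. The main theorem for an arbitrary field of characteristic zero follows by extending scalars.

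We write $\sV$ for the category of finite-dimensional super vector spaces over $K$ and even linear maps, and $\iHom(V,W)$ for the super vector space of all linear maps. Tensor factors are reordered using the Koszul sign rule. By $\dim$ we always mean the dimension of the underlying vector space, and $\str$ denotes the supertrace. A \emph{tensor functor} is an additive symmetric monoidal functor.

\section{Two tensor categories}
\label{sec:categories}

We recall the source and target of the conjectural functor, following~\cite[\S\S\,2--3]{Kon}, and isolate the two properties of the target that will be used.

\subsection{Motivic kernels}

\begin{defn}
For a scheme $S$, let $K_0(\mathrm{Var}_S)$ be the abelian group generated by isomorphism classes of finite type $S$-schemes, subject to $[Z]=[Z']+[Z\smallsetminus Z']$ for closed subschemes $Z'\subseteq Z$. The category $\cC$ has schemes as objects, and
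\[
\Hom_{\cC}(X,Y)=K_0(\mathrm{Var}_{X\times Y}).
\]
Composition is induced by the fiber product, and the tensor structure by the product over $\FF_q$. For a morphism of schemes $f:X\to Y$, we denote by $f_!:X\to Y$ the class of its graph and by $f^*:Y\to X$ the class of the transposed graph.
\end{defn}

\begin{exa}
Let $\phi_n(X)$ be the vector space with basis $X(\FF_{q^n})$. The class of $Z\to X\times Y$ acts by the matrix whose $(y,x)$-entry is the number of $\FF_{q^n}$-points of $Z$ above $(x,y)$. This defines a tensor functor $\phi_n:\cC\to\sV$.
\end{exa}

\begin{rmk}
Let $\Delta:\Aff^1\to\Aff^2$ be the diagonal and $\pi:\Aff^1\to\pt$ the projection. Computing fiber products, one finds
\begin{equation}
\label{frobenius}
\begin{gathered}
\Delta^*\Delta_!=\id,\qquad \Delta^*(\pi^*\otimes\id)=\id,\\
\Delta_!\Delta^*=(\Delta^*\otimes\id)(\id\otimes\Delta_!)=(\id\otimes\Delta^*)(\Delta_!\otimes\id).
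\end{gathered}
\end{equation}
Write $\mu:\Aff^2\to\Aff^1$ for the multiplication and $0,1:\pt\to\Aff^1$ for the two constants. Then
\begin{equation}
\label{scissor}
\pi_!=\pi_!\Delta^*(\id\otimes 0_!)+\pi_!\Delta^*(\mu_!\otimes 1_!)(\id\otimes\pi^*)
\end{equation}
in $\Hom_\cC(\Aff^1,\pt)$. Indeed, the two terms on the right are the classes over $\Aff^1$ of $\{x=0\}$ and of $\{xy=1\}\cong\Aff^1\smallsetminus\{0\}$.
\end{rmk}

\subsection{Transfer matrices}

\begin{cns}
A \emph{local operator} from $V$ to $W$ in $\sV$ consists of a space $U\in\sV$ and an even element
\[
R\in\iHom(V,W)\otimes U^\vee\otimes U.
\]
Take $n$ copies of $R$, indexed by $\ZZ/n$, and contract the factor $U$ of each copy with the factor $U^\vee$ of the next. The result is an even linear map $\psi_n(R):V^{\otimes n}\to W^{\otimes n}$.
\end{cns}

\begin{defn}
The category $\cA_0$ has the same objects as $\sV$. A morphism $V\to W$ is a sequence of maps $T=(T_n:V^{\otimes n}\to W^{\otimes n})_{n\geq1}$ which is a finite $K$-linear combination of sequences $(\psi_n(R))_{n\geq 1}$. Composition and tensor product are defined termwise. On local operators, both operations are realized by tensoring the auxiliary spaces~$U$.

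We let $\cA$ be the idempotent completion of $\cA_0$. The tensor functor $\psi_n:\cA\to\sV$ sends an object $(V,e)$ to the image of $e_n$ in $V^{\otimes n}$.
\end{defn}

\begin{rmk}
\label{variants}
The category $\cA$ is additive: the direct sum of $V$ and $W$ is cut out of $V\oplus W$ by the idempotent $(\mathrm{pr}_V^{\otimes n}+\mathrm{pr}_W^{\otimes n})_n$.

Kontsevich defines morphisms as classes in a Grothendieck group of local operators. Since $\psi_n(R)$ is additive in short exact sequences of local operators, his category maps to $\cA$ by a tensor functor compatible with the $\psi_n$. This remains true after discarding the zero local operator, extending coefficients, or adjoining super vector spaces and direct summands. Likewise, the variant of $\cC$ built from motives instead of varieties receives a tensor functor from $\cC$. It is therefore enough to refute the conjecture for $\cC$ and $\cA$ as defined here.
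\end{rmk}

The first part of the next lemma is the familiar area law for matrix product operators, see for example~\cite{CPSV}.

\begin{lem}
\label{area}
Let $T:V\to W$ be a morphism in $\cA_0$.
\begin{enumerate}[(a)]
\item There is an integer $r\geq1$ with the following property. For every $n$ and every interval $I\subseteq\{1,\dots,n\}$, with complement $I^c$, the map $T_n$ is a sum of at most $r$ terms $\alpha\otimes\beta$, where $\alpha:V^{\otimes I}\to W^{\otimes I}$ and $\beta:V^{\otimes I^c}\to W^{\otimes I^c}$ are homogeneous linear maps.
\item If $V=W$, there are a finite set $\Lambda\subset K^\times$ and constants $c_\lambda\in K^\times$ such that $\str(T_n)=\sum_{\lambda\in\Lambda}c_\lambda\lambda^n$ for all $n\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Both properties pass to linear combinations, so we may assume $T_n=\psi_n(R)$.

In (a) we may assume that $I$ and $I^c$ are non-empty, so that both are arcs of the circle $\ZZ/n$. Performing the contractions inside $I$ gives an element of $\iHom(V^{\otimes I},W^{\otimes I})\otimes U^\vee\otimes U$, and similarly for~$I^c$. Two contractions remain. Expanding them in a homogeneous basis of $U$ yields $(\dim U)^2$ terms of the required form.

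For (b), taking the supertrace of $R$ over $V$ leaves an even endomorphism $M$ of~$U$, and $\str(\psi_n(R))=\str(M^n)$. This is a signed sum of $n$th powers of eigenvalues of~$M$.
\end{proof}

\section{The field of a tensor functor}
\label{sec:field}

Kontsevich observed that a functor as in his conjecture turns the affine line into a ring object. In order to treat arbitrary tensor functors, we check that this ring is always a finite field.

\begin{prop}
\label{field}
Let $\omega:\cC\to\sV$ be a tensor functor. There are a finite field $F\supseteq\FF_q$ and a basis $(\delta_x)_{x\in F}$ of $\omega(\Aff^1)$, consisting of even vectors, such that
\[
\omega(f_!)(\delta_{x_1}\otimes\dots\otimes\delta_{x_k})=\delta_{f_1(x)}\otimes\dots\otimes\delta_{f_l(x)}
\]
for every morphism $f=(f_1,\dots,f_l):\Aff^k\to\Aff^l$ and every $x\in F^k$.
\end{prop}
\begin{proof}
We omit $\omega$ from the notation for morphisms. The space $H=\omega(\Aff^1)$ is a cocommutative coalgebra under $\Delta_!$ and $\pi_!$. Its dual $H^\vee$ is therefore a finite-dimensional supercommutative algebra. By~\eqref{frobenius}, the dual of $\Delta^*$ is a bimodule section of the multiplication of $H^\vee$. Its value at $1$ is an even element $u\in H^\vee\otimes H^\vee$ which multiplies to $1$ and satisfies $(a\otimes1)u=(1\otimes a)u$ for all~$a$.

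Let $F$ be the set of algebra homomorphisms $H^\vee\to K$. For $x\in F$ put $u_x=(\id\otimes x)(u)$. Then $au_x=x(a)u_x$ for all $a$, and $x(u_x)=1$. So the $u_x$ are orthogonal idempotents, and they split $H^\vee$ as the product of $K^F$ and an algebra with no homomorphism to~$K$. The second factor is zero. Indeed, in a non-zero finite-dimensional supercommutative algebra the odd elements generate a nilpotent ideal, and the quotient by this ideal maps to $K$.

Thus $H$ has an even basis $(\delta_x)_{x\in F}$ with $\Delta_!\delta_x=\delta_x\otimes\delta_x$ and $\pi_!\delta_x=1$. The group-like elements of $H^{\otimes k}$ are exactly the tensor products of these basis vectors. For $f:\Aff^k\to\Aff^l$, the map $f_!$ is a morphism of coalgebras and so induces a map $F^k\to F^l$. This assignment respects composition and products. It follows that the $\FF_q$-algebra structure of $\Aff^1$ makes $F$ a commutative $\FF_q$-algebra, on which polynomial maps act by evaluation.

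It remains to see that $F$ is a field. By~\eqref{frobenius}, the vector $w=\Delta^*(\delta_x\otimes\delta_y)$ satisfies $w\otimes\delta_y=\delta_x\otimes w$. Hence it vanishes if $x\neq y$. It equals $\delta_x$ if $x=y$, since $\Delta^*\Delta_!=\id$. The relation $\Delta^*(\pi^*\otimes\id)=\id$ now gives $\pi^*(1)=\sum_y\delta_y$. Evaluating~\eqref{scissor} at $\delta_x$, we find that $\#\{y\in F\mid xy=1\}$ is $0$ for $x=0$, and is $1$ for $x\neq0$.
\end{proof}

\section{Cuts}
\label{sec:cuts}

We now study vectors and linear maps relative to one decomposition of a space into two tensor factors.

\begin{notn}
\label{cut}
In this section we fix $A,B\in\sV$ and set $H=A\otimes B$. We call this decomposition a \emph{cut}. It induces the cut $H^{\otimes k}\cong A^{\otimes k}\otimes B^{\otimes k}$ of each tensor power.
\end{notn}

\subsection{Supports}

\begin{defn}
The \emph{support} of an even vector $v\in H^{\otimes k}$ is the smallest subspace $\supp(v)\subseteq A^{\otimes k}$ such that $v\in\supp(v)\otimes B^{\otimes k}$.
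\end{defn}

\begin{rmk}
\label{schmidt}
The support is the image of the even map $(B^{\otimes k})^\vee\to A^{\otimes k}$ defined by $v$. In particular, it is a graded subspace. One can write $v=\sum_ia_i\otimes b_i$ with both families $(a_i)$ and $(b_i)$ homogeneous and linearly independent. In any such expression the $a_i$ form a basis of $\supp(v)$.
\end{rmk}

\begin{lem}
\label{supports}
Let $v\in H^{\otimes k}$ and $v'\in H^{\otimes k'}$ be even.
\begin{enumerate}[(a)]
\item We have $\supp(v\otimes v')=\supp(v)\otimes\supp(v')$.
\item Let $T=\sum_{s=1}^r\alpha_s\otimes\beta_s:H^{\otimes k}\to H^{\otimes l}$ be even, with $\alpha_s:A^{\otimes k}\to A^{\otimes l}$ and $\beta_s:B^{\otimes k}\to B^{\otimes l}$ homogeneous. Then $\supp(Tv)\subseteq\sum_s\alpha_s(\supp(v))$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $v=\sum a_i\otimes b_i$ and $v'=\sum a'_j\otimes b'_j$ as in Remark~\ref{schmidt}. Then
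\[
v\otimes v'=\sum_{i,j}\pm(a_i\otimes a_j')\otimes(b_i\otimes b_j')
\]
is an expression of the same kind, which proves~(a). For~(b), note that $Tv=\sum_{s,i}\pm\alpha_s(a_i)\otimes\beta_s(b_i)$.
\end{proof}

\subsection{Encodings}

\begin{defn}
An \emph{encoding} of a non-empty finite set $S$ in $H$ is a linearly independent family $(\delta_x)_{x\in S}$ of even vectors. For $x\in S^k$ we write $\delta_x=\delta_{x_1}\otimes\dots\otimes\delta_{x_k}$. A map $f:S^k\to S^l$ has \emph{width at most $r$} if there is a map $T$ as in Lemma~\ref{supports}(b), with $r$ terms, such that $T\delta_x=\delta_{f(x)}$ for all $x\in S^k$.
\end{defn}

Nothing is assumed about the individual vectors of an encoding. They are controlled, however, as soon as they can be copied.

\begin{prop}
\label{points}
If the diagonal $S\to S^2$ has width at most $r$, then $\dim\supp(\delta_x)\leq r$ for every $x\in S$.
\end{prop}
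\begin{proof}
Let $\sigma=\dim\supp(\delta_x)\geq1$. The support of $\delta_x\otimes\delta_x$ has dimension $\sigma^2$ by Lemma~\ref{supports}(a), and dimension at most $r\sigma$ by Lemma~\ref{supports}(b).
\end{proof}

\section{Dense boxes}
\label{sec:boxes}

Proposition~\ref{points} bounds each support separately. Our aim here is to bound their sum, in the presence of an operation with the following mixing property.

\begin{defn}
Let $f:S^k\to S$ be a map of finite sets, and let $\epsilon>0$. A subset $S_0\subseteq S$ is \emph{$\epsilon$-covered by $f$} if $S_0\subseteq f(S_1\times\dots\times S_k)$ for all subsets $S_1,\dots,S_k\subseteq S$ of cardinality at least $\epsilon|S|$.
\end{defn}

\begin{prop}
\label{span}
For all integers $k,h,r\geq1$ there exists $\epsilon=\epsilon(k,h,r)\in(0,1]$ with the following property. Let $S$ be encoded in $A\otimes B$, where $\dim A\leq h$. Assume that the diagonal of $S$ and a map $f:S^k\to S$ have width at most $r$. If $S_0\subseteq S$ is $\epsilon$-covered by $f$, then
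\[
\dim\sum_{t\in S_0}\supp(\delta_t)\leq r^{k+1}.
\]
\end{prop}

Note that $\epsilon$ does not depend on $B$ or $S$, and that the bound does not depend on~$h$. We prove the proposition in Section~\ref{sec:homogeneous}, and verify its hypothesis for finite fields in Section~\ref{sec:sumproduct}.

\subsection{Homogeneous boxes}
\label{sec:homogeneous}

We rely on the strong Erd\H{o}s--Hajnal property of semialgebraic relations. It is due to Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{APPRS} for $k=2$, and to Fox, Gromov, Lafforgue, Naor and Pach~\cite[\S\,8]{FGLNP} in general. See also~\cite{CS}.

\begin{thrm}
\label{ramsey}
For every semialgebraic set $Z\subseteq(\RR^N)^k$ there exists $\gamma\in(0,1]$ with the following property. Given non-empty finite sets $S_1,\dots,S_k$ and maps $v_i:S_i\to\RR^N$, there are subsets $S_i'\subseteq S_i$ with $|S_i'|\geq\gamma|S_i|$ such that $v_1(S_1')\times\dots\times v_k(S_k')$ is either contained in $Z$ or disjoint from~$Z$.
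\end{thrm}

\begin{rmk}
The theorem is usually stated for injective maps $v_i$. One reduces to that case by appending a real coordinate which separates the elements of $S_i$, and on which $Z$ does not depend.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{span}]
Taking the minimum of finitely many constants at the end, we may assume $\dim A=h$. We identify $A$ with $K^h$ as a vector space, and put $D=r^{k+1}$.

We first define $\epsilon$. Let $P$ be the complex vector space of tuples
\[
(w_1,\dots,w_r;\ \alpha_1,\dots,\alpha_r;\ e),\qquad w_i,e\in\CC^h,\quad \alpha_s\in\Hom((\CC^h)^{\otimes k},\CC^h).
\]
Consider a point of $P^k$. Denote by $w_1^{(m)},\dots,w_r^{(m)}$ the vectors in its $m$th component, and take $\alpha_1,\dots,\alpha_r$ and $e$ from its first component. We let $Z\subseteq P^k$ be the set of points for which $e$ does \emph{not} lie in the span of the $D$ vectors
\[
\alpha_s\bigl(w^{(1)}_{i_1}\otimes\dots\otimes w^{(k)}_{i_k}\bigr),\qquad 1\leq s,i_1,\dots,i_k\leq r.
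\]
This condition says that adjoining the column $e$ increases the rank of a matrix with polynomial entries. It is a Boolean combination of conditions on the vanishing of minors. Hence $Z$ is semialgebraic when $P$ is viewed as a real vector space. It depends only on $k,h,r$. We let $\gamma$ be the constant given by Theorem~\ref{ramsey}, and set $\epsilon=\gamma^{D+1}$.

Now suppose that the conclusion fails. Then there are $t_0,\dots,t_D\in S_0$ and linearly independent vectors $e_j\in\supp(\delta_{t_j})$, for $0\leq j\leq D$. Choose a map $\sum_{s=1}^r\alpha_s\otimes\beta_s$ witnessing the width of $f$. For $x\in S^k$ put
\[
L(x)=\sum_{s=1}^r\alpha_s\bigl(\supp(\delta_{x_1})\otimes\dots\otimes\supp(\delta_{x_k})\bigr)\subseteq A.
\]
By Proposition~\ref{points} and Lemma~\ref{supports},
\begin{equation}
\label{L}
\dim L(x)\leq D\qquad\text{and}\qquad\supp(\delta_{f(x)})\subseteq L(x).
\end{equation}

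Again by Proposition~\ref{points}, we may choose for each $y\in S$ vectors $w_1(y),\dots,w_r(y)$ spanning $\supp(\delta_y)$. The coordinates of all the $w_i(y)$, $\alpha_s$ and $e_j$ generate a finitely generated field of characteristic zero. We embed this field in $\CC$, which does not change the rank of any matrix. For $0\leq j\leq D$ we obtain a map
\[
v^j:S\to P,\qquad y\mapsto(w_1(y),\dots,w_r(y);\ \alpha_1,\dots,\alpha_r;\ e_j).
\]
By construction, $(v^j(x_1),\dots,v^j(x_k))\in Z$ if and only if $e_j\notin L(x)$.

Apply Theorem~\ref{ramsey} to $v^0,\dots,v^D$ in turn, each time restricting to the subsets found in the previous step. This yields subsets $S_1,\dots,S_k\subseteq S$ of cardinality at least $\epsilon|S|$ such that, for each $j$, the condition $e_j\notin L(x)$ holds either everywhere or nowhere on the box $S_1\times\dots\times S_k$.

The box is non-empty. At any one of its points, the dimension bound in~\eqref{L} shows that some $e_j$ is missing from $L(x)$. For this $j$ we therefore have $e_j\notin L(x)$ on the whole box. But $S_0$ is $\epsilon$-covered by $f$, so the box contains a point $x$ with $f(x)=t_j$. For this point, \eqref{L} gives $e_j\in\supp(\delta_{t_j})\subseteq L(x)$, a contradiction.
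\end{proof}

\subsection{Sums of products}
\label{sec:sumproduct}

The following estimate is well known, see for instance~\cite{HI}. We include the usual second moment argument.

\begin{lem}
\label{sumproduct}
Let $0<\epsilon\leq1$, and let $F$ be a finite field with $|F|>2\epsilon^{-4}$. Then $F^\times$ is $\epsilon$-covered by the map
\[
g:F^4\to F,\qquad g(a,b,c,d)=ab+cd.
\]
\end{lem}
\begin{proof}
Put $Q=|F|$. Let $S_1,\dots,S_4\subseteq F$ have cardinality at least $\epsilon Q$, and let $t\in F^\times$. Set $\Pi=S_1\times S_3\subseteq F^2$ and $N=|\Pi|\geq\epsilon^2Q^2$.

The plane $F^2$ has $Q(Q+1)$ affine lines. Each point lies on $Q+1$ of them, and two distinct points lie on exactly one. Summing over all lines $\ell$, we get
\[
\sum_\ell|\ell\cap\Pi|=N(Q+1),\qquad\sum_\ell|\ell\cap\Pi|^2=N(Q+1)+N(N-1),
\]
and therefore
\[
\sum_\ell\Bigl(|\ell\cap\Pi|-\frac NQ\Bigr)^2=NQ-\frac{N^2}{Q}\leq NQ.
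\]
A line missing $\Pi$ contributes $N^2/Q^2$ to this sum. So there are at most $Q^3/N\leq\epsilon^{-2}Q$ such lines.

Since $t\neq0$, distinct non-zero pairs $(b,d)\in S_2\times S_4$ define distinct lines $\{(a,c)\mid ab+cd=t\}$. Their number is at least
\[
\epsilon^2Q^2-1>2\epsilon^{-2}Q-1\geq\epsilon^{-2}Q,
\]
so one of them meets~$\Pi$.
\end{proof}

\section{The Master Conjecture}
\label{sec:master}

We first combine Sections~\ref{sec:cuts} and~\ref{sec:boxes} into an inequality for a single finite field. We then deduce the theorem of the introduction, and end with examples which explain the hypotheses.

\subsection{Summary}

\begin{notn}
\label{blocks}
Let $H=H_1\otimes\dots\otimes H_s$ in $\sV$. Each $j\in\{1,\dots,s\}$ defines a cut of $H$, with $A=H_j$ and with $B$ the tensor product of the other factors. Given an encoding of $S$ in $H$, we say that a map $S^k\to S^l$ has \emph{width at most $r$ at every factor} if it has width at most $r$ for each of these $s$ cuts.
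\end{notn}

\begin{thrm}
\label{volume}
For all integers $h,r\geq1$ there exists a constant $Q_0(h,r)$ with the following property. Let a finite field $F$ be encoded in $H_1\otimes\dots\otimes H_s$, where $\dim H_j\leq h$ for all $j$. Assume that the diagonal and the map $g(a,b,c,d)=ab+cd$ have width at most $r$ at every factor. Then
\[
|F|\leq\max\bigl(Q_0(h,r),\ r^{5s}+1\bigr).
\]
\end{thrm}
\begin{proof}
Let $\epsilon=\epsilon(4,h,r)$ be as in Proposition~\ref{span}, set $Q_0(h,r)=2\epsilon^{-4}$, and assume $|F|>Q_0(h,r)$. Let $E_j\subseteq H_j$ be the sum over $x\in F^\times$ of the supports of $\delta_x$ for the $j$th cut. It is a graded subspace. By Lemma~\ref{sumproduct} and Proposition~\ref{span}, its dimension is at most $r^5$. For $x\in F^\times$ we have
\[
\delta_x\in\bigcap_{j=1}^s H_1\otimes\dots\otimes E_j\otimes\dots\otimes H_s=E_1\otimes\dots\otimes E_s.
\]
These $|F|-1$ vectors are linearly independent, so $|F|-1\leq r^{5s}$.
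\end{proof}

\subsection{Main result}

\begin{thrm}
\label{main}
Let $\Phi:\cC\to\cA$ be a tensor functor. For every $X\in\cC$, the dimension of $\psi_n\Phi(X)$ is bounded independently of~$n$.
\end{thrm}
\begin{proof}
We begin with $X=\Aff^1$, and write $\Phi(\Aff^1)=(V,e)$. Proposition~\ref{field}, applied to $\psi_n\Phi$, provides a finite field $F_n$ encoded in $V^{\otimes n}$ by an even basis of the image of $e_n$. We have to bound $Q_n=|F_n|$.

Through the monoidal structure of $\Phi$, the morphisms $\Phi(\Delta_!)$ and $\Phi(g_!)$ are given by morphisms $V\to V^{\otimes2}$ and $V^{\otimes4}\to V$ in $\cA_0$. By Proposition~\ref{field}, their $n$th terms induce the diagonal and the map $g$ on the encoding of $F_n$. Choose $r$ as in Lemma~\ref{area}(a) for both morphisms. Then, for every $n$ and every interval $I\subseteq\{1,\dots,n\}$, these two maps have width at most $r$ for the cut $V^{\otimes I}\otimes V^{\otimes I^c}$.

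Fix $m\geq1$, and divide $\{1,\dots,n\}$ into $\lceil n/m\rceil$ intervals of length at most $m$. This writes $V^{\otimes n}$ as a tensor product of spaces of dimension at most $h=(\dim V)^m$. By Theorem~\ref{volume},
\[
Q_n\leq\max\bigl(Q_0(h,r),\ r^{5\lceil n/m\rceil}+1\bigr).
\]
Neither $h$ nor $r$ depends on $n$, so $\limsup_nQ_n^{1/n}\leq r^{5/m}$. Since $r$ does not depend on $m$ either, we conclude that
\begin{equation}
\label{subexp}
\limsup_{n\to\infty}Q_n^{1/n}\leq1.
\end{equation}

The image of the idempotent $e_n$ is purely even, hence $Q_n=\str(e_n)$. By Lemma~\ref{area}(b) we can write $Q_n=\sum_{\lambda\in\Lambda}c_\lambda\lambda^n$. Embed the field generated by the $\lambda$ and the $c_\lambda$ in $\CC$. The series
\[
\sum_{n\geq1}Q_nz^n=\sum_{\lambda\in\Lambda}\frac{c_\lambda\lambda z}{1-\lambda z}
\]
has a pole at each $\lambda^{-1}$, and it converges for $|z|<1$ by~\eqref{subexp}. Therefore $|\lambda|\leq1$ for all $\lambda\in\Lambda$, and $Q_n\leq\sum_\lambda|c_\lambda|$.

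Finally, let $X$ be arbitrary. Choose a finite stratification by locally closed affine subschemes $j_a:X_a\to X$, and closed immersions $i_a:X_a\to\Aff^{N_a}$. We have $i_a^*i_{a!}=\id$, and the scissor relation gives
\[
\id_X=\sum_aj_{a!}j_a^*=\sum_a(j_{a!}i_a^*)(i_{a!}j_a^*).
\]
So $\psi_n\Phi(X)$ is a retract of $\bigoplus_a\psi_n\Phi(\Aff^{N_a})$, whose dimension $\sum_aQ_n^{N_a}$ is bounded.
\end{proof}

\begin{cor}
The Master Conjecture is false for every $q$. More precisely, for any tensor functor $\Phi:\cC\to\cA$ there are only finitely many $n$ such that $\psi_n\Phi\cong\phi_n$.
\end{cor}
\begin{proof}
We have $\dim\phi_n(\Aff^1)=q^n$. Now apply Theorem~\ref{main}, keeping in mind Remark~\ref{variants}.
\end{proof}

\begin{rmk}
Tensor functors $\cC\to\cA$ do exist. Since $\cA$ is additive and $K$-linear, it receives a tensor functor from finite-dimensional vector spaces, which we may precompose with $\phi_m$ for a fixed~$m$. The resulting functor satisfies $\psi_n\Phi\cong\phi_m$ for all $n$. In particular, the bound in Theorem~\ref{main} must depend on~$\Phi$.
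\end{rmk}

\subsection{Examples}

\begin{notn}
\label{digits}
Let $V=K^q$. Using digits in base $q$, we index the standard basis $(\varepsilon_a)$ of $V^{\otimes n}$ by the integers $0\leq a<q^n$. Put $a\oplus b=a+b$ if $a+b<q^n$, and $a\oplus b=a+b-(q^n-1)$ otherwise. We consider the linear map
\[
\Sigma_n:V^{\otimes n}\otimes V^{\otimes n}\to V^{\otimes n},\qquad\varepsilon_a\otimes\varepsilon_b\mapsto\varepsilon_{a\oplus b}.
\]
\end{notn}

\begin{rmk}
\label{carry}
The sequence $(\Sigma_n)$ is a morphism in $\cA_0$. To see this, let $R$ be the local operator which adds two digits and an incoming carry, and returns a digit and an outgoing carry. The carries form a basis of $U=K^2$. Then $\psi_n(R)$ agrees with $\Sigma_n$, except for an additional term $\varepsilon_0$ when $a+b=q^n-1$. This happens exactly when every pair of digits has sum $q-1$, so the correction comes from a local operator with $U=K$. By the proof of Lemma~\ref{area}(a), one may take $r=5$ for this morphism.
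\end{rmk}

\begin{exa}
Each of the two field operations can be made local on its own. A basis of $\FF_{q^n}$ over $\FF_q$ encodes the additive group by the vectors $\varepsilon_a$, in such a way that the diagonal and the addition have width at most~$1$ for every interval. The multiplicative group is isomorphic to $\{1,\dots,q^n-1\}$ with the operation $\oplus$. In the corresponding encoding, the diagonal and the multiplication have width at most~$5$ for every interval. Theorem~\ref{volume} shows that no change of basis reconciles the two encodings for large~$n$.
\end{exa}

\begin{exa}
\label{char-p}
Theorem~\ref{volume} fails for the coefficient field $K=\overline{\FF}_q$. For $x\in K$ put $v(x)=(1,x,\dots,x^{q-1})\in V$, and for $x\in\FF_{q^n}$ put
\[
\delta_x=v(x)\otimes v(x^q)\otimes\dots\otimes v(x^{q^{n-1}})=\sum_{0\leq a<q^n}x^a\varepsilon_a.
\]
These vectors form a basis of $V^{\otimes n}$, by the Vandermonde determinant.

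There are linear maps $V\otimes V\to V$ which send $v(x)\otimes v(y)$ to $v(x+y)$ and to $v(xy)$, respectively, for all $x,y\in K$. Because Frobenius is a ring homomorphism, their $n$th tensor powers induce the addition and the multiplication of $\FF_{q^n}$. Moreover, $x^ax^b=x^{a\oplus b}$ for $x\in\FF_{q^n}$, so the transpose of $\Sigma_n$ sends $\delta_x$ to $\delta_x\otimes\delta_x$. Thus the diagonal and $g$ have width at most~$5$ for every interval and every~$n$.

The step of the proof which breaks down is the embedding into $\CC$ in the proof of Proposition~\ref{span}. We do not know whether Theorem~\ref{volume} holds when $K$ has positive characteristic different from that of~$F$.
\end{exa}

\end{document}
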